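\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\rad{\operatorname{rad}}
\def\Gr{\operatorname{Gr}}
\def\E{\operatorname{E}}
\def\prj{\mathsf{prj}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Two-term silting objects and overlap-free words]{Two-term silting objects, monomial algebras, and overlap-free words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the $\tau$-tilting finite monomial algebras whose quiver has two vertices not lying on a common oriented cycle. The number of loops and the Loewy length are arbitrary. Such an algebra, if connected, is governed by two words, and finiteness holds exactly when neither word contains an overlap or two squares with the same centre. We also list the two-term silting objects. Their number is bounded if each vertex carries at most two loops, and unbounded if three loops are allowed.
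\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

This paper relates the following notions.
\begin{itemize}
\item Finiteness of the set of two-term silting objects.
\item Open orbits in Grassmannians.
\item Repetitions in words.
\end{itemize}

Let $A$ be a finite dimensional algebra. By \cite[thm.\ 3.2]{AIR} and \cite{IJY}, the basic support $\tau$-tilting $A$-modules correspond bijectively to the basic two-term silting objects of $\mathsf K^{\rm b}(\prj\,A)$, and to the co-t-structures which are intermediate with respect to the standard one. If these sets are finite, then $A$ is called \emph{$\tau$-tilting finite}, see \cite{DIJ}.

It is hard to recognise this property from a quiver with relations, even with two vertices. The closest earlier work is due to Wang \cite{W1,W2}, who treated the minimal wild algebras with two vertices and several families of monomial algebras with two vertices, including those with radical cube zero. Aoki, Higashitani, Iyama, Kase, and Mizuno \cite{AHIKM} determined which complete fans of rank two are $g$-fans, but this does not decide whether a given algebra is $\tau$-tilting finite.

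We solve the recognition problem for monomial algebras with vertices $1,2$ and no arrow $2\to1$. A word is \emph{overlap-free} if it has no factor $xvxvx$, where $x$ is a letter and $v$ is a possibly empty word. We call it \emph{admissible} if, in addition, no two of its square factors have the same centre.

\begin{Theorem}[=Theorem \ref{thm:main}, first part]
Let $A$ be a connected monomial algebra with vertices $1,2$ and no arrow $2\to1$. The following are equivalent.
\begin{itemize}
\item[(i)] $A$ is $\tau$-tilting finite.
\item[(ii)] There are an arrow $\xi:1\to2$, an admissible word $w=x_1\cdots x_m$ in the loops at $1$, and an admissible word $w'=y_1\cdots y_n$ in the loops at $2$, such that the non-zero paths from $1$ to $2$ are exactly
\[
x_p\cdots x_1\xi\quad(0\le p\le m),\qquad \xi y_1\cdots y_q\quad(1\le q\le n).
\]
\end{itemize}
\end{Theorem}

The two words also determine the $g$-fan. Write $s(w)$ for the number of occurrences of squares in $w$.

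\begin{Theorem}[=Theorem \ref{thm:main}, second part]
If the above conditions hold, then $A$ has exactly
\[
5+m+n+s(w)+s(w')
\]
basic two-term silting objects up to isomorphism.
\end{Theorem}

The classical difference between alphabets with two and three letters now appears in $\tau$-tilting theory.

\begin{Theorem}[=Theorem \ref{thm:loops}]
Let $Q$ be a connected quiver with vertices $1,2$ and no arrow $2\to1$. The $\tau$-tilting finite monomial quotients of its path algebra have a bounded number of basic two-term silting objects if and only if each vertex of $Q$ carries at most two loops.
\end{Theorem}

These results fall well short of the main open question on $\tau$-tilting finiteness. This is Demonet's conjecture that an algebra is $\tau$-tilting finite once every integer vector is the $g$-vector of a two-term presilting object; see \cite{As2} and \cite{MP} for recent progress and for its relation to the second brick-Brauer--Thrall conjecture. We do not settle it. Nor do we treat quivers with arrows in both directions, or non-monomial relations.

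\section{Basic definitions}

We work over an algebraically closed field $k$. Modules are right modules, and paths are composed from left to right. A \emph{monomial algebra} is a finite dimensional quotient of a path algebra by an ideal generated by paths of positive length. Its non-zero paths form a basis.

Let $A$ be a basic algebra with vertices $1,2$, and put $P_i=e_iA$. A \emph{two-term complex} is a complex $X=(X^{-1}\to X^0)$ of finitely generated projective modules. Its \emph{$g$-vector} is $[X^0]-[X^{-1}]$, written in the basis $[P_1],[P_2]$. For two-term complexes $X,Y$ put
\[
\E(X,Y)=\Hom_{\mathsf K^{\rm b}(\prj\,A)}(X,\Sigma Y).
\]
Thus $X$ is presilting if and only if $\E(X,X)=0$.

\begin{Remark}\label{rmk:known}
We use the following known results.
\begin{itemize}
\item[(i)] A basic two-term presilting object has at most two indecomposable summands, and is silting precisely when it has two. Each indecomposable two-term presilting object is a summand of exactly two basic two-term silting objects, which are called mutations of each other. If the mutation graph has a finite connected component, then it is connected. See \cite[thm.\ 3.2, prop.\ 3.3, cors.\ 2.38 and 3.8]{AIR}.

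\smallskip
\item[(ii)] If $A$ is $\tau$-tilting finite, then for all integers $a,b\ge0$ there is a presilting complex $P_2^{b}\to P_1^{a}$. Indeed, the cones of the two-term silting objects cover $\mathbb R^2$ by \cite[thm.\ 4.7]{As1}, each is spanned by a basis of $\mathbb Z^2$ by \cite[thm.\ 5.1]{AIR}, and the two terms of a minimal presilting complex have no common summand by \cite[prop.\ 2.5]{AIR}.

\smallskip
\item[(iii)] An algebra is $\tau$-tilting finite if and only if it has finitely many bricks up to isomorphism, see \cite[thm.\ 4.2]{DIJ}. Hence the property passes to quotient algebras and to the opposite algebra.

\smallskip
\item[(iv)] The orbits of a unipotent group acting on an affine variety are closed. This is the Kostant--Rosenlicht Theorem, see \cite[thm.\ 2]{R}.
\end{itemize}
\end{Remark}

\begin{Definition}
Let $w=x_1\cdots x_m$ be a word. For $0\le p\le q\le m$, put $w[p,q]=x_{p+1}\cdots x_q$ and call the interval $[p,q]$ an \emph{occurrence} of this word. The empty word occurs at each $[p,p]$.
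\begin{itemize}
\item[(i)] An \emph{overlap} is a pair of occurrences $[p,q]$, $[p',q']$ of one word with $p<p'<q$.

\smallskip
\item[(ii)] For $0\le c\le m$, let $s_c(w)$ be the number of integers $\ell$ with $1\le\ell\le\min(c,m-c)$ and $w[c-\ell,c]=w[c,c+\ell]$. It counts the squares with centre $c$. Put $s(w)=\sum_c s_c(w)$.

\smallskip
\item[(iii)] The word $w$ is \emph{admissible} if it has no overlap and $s_c(w)\le1$ for each $c$.
\end{itemize}
\end{Definition}

An overlap amounts to a factor with a period $d=p'-p$ and length greater than $2d$. So this definition agrees with the one in the introduction.

\section{Algebras with no loops at the second vertex}\label{sec:sink}

Throughout this section, $A$ is a connected monomial algebra with vertices $1,2$ such that no arrow starts at $2$. Put $\Lambda=e_1Ae_1$ and $U=e_1Ae_2$. Then $\Lambda$ is local, $U$ is a left $\Lambda$-module, and $\End(P_2)=k$.

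For a finite dimensional vector space $V$ we have $\Hom_A(P_2,P_1\otimes V)=U\otimes V$. Each subspace $F\subseteq U\otimes V$ therefore defines a two-term complex
\[
X_F=(P_2\otimes F\to P_1\otimes V).
\]
We call $F$ presilting if $X_F$ is presilting. The annihilator of $F$ in $(U\otimes V)^*$ is denoted by $F^\perp$.

\begin{Lemma}\label{lem:E}
Let $F\subseteq U\otimes V$ and $F'\subseteq U\otimes V'$. Then $\E(X_F,X_{F'})$ is the cokernel of the natural map
\begin{equation}\label{eq:tangent}
\Lambda\otimes\Hom_k(V,V')\longrightarrow\Hom_k\big(F,(U\otimes V')/F'\big).
\end{equation}
Its dual consists of the tensors $\sum_i z_i\otimes\varphi_i\in F\otimes F'^\perp$ such that
\begin{equation}\label{eq:dual}
\sum_i\varphi_i\big((\lambda\otimes h)z_i\big)=0
\quad\text{for all }\lambda\in\Lambda,\ h\in\Hom_k(V,V').
\end{equation}
\end{Lemma}

\begin{proof}
The chain maps $X_F\to\Sigma X_{F'}$ form the space $\Hom_k(F,U\otimes V')$. The null-homotopic ones are spanned by $\Hom_k(F,F')$ and by the restrictions to $F$ of the elements of $\Hom_A(P_1\otimes V,P_1\otimes V')=\Lambda\otimes\Hom_k(V,V')$. This proves the first claim, and dualising gives the second.
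\end{proof}

The next lemma is a form of the familiar link between rigid presentations and open orbits, see \cite{DF}. Let $G_V$ be the unit group of $\Lambda\otimes\End_k(V)$. It acts on the Grassmannian $\Gr(b,U\otimes V)$ of $b$-dimensional subspaces.

\begin{Lemma}\label{lem:open}
Let $0\le b\le\dim(U\otimes V)$. The presilting subspaces form an open $G_V$-stable subset of $\Gr(b,U\otimes V)$, and each has an open orbit. This subset is non-empty if $A$ is $\tau$-tilting finite.
\end{Lemma}

\begin{proof}
For $F=F'$, the map \eqref{eq:tangent} is the differential of the orbit map at $F$. Its surjectivity is an open, $G_V$-stable condition which implies that the orbit is open.

If $A$ is $\tau$-tilting finite, then Remark \ref{rmk:known}(ii) gives a presilting complex $X$ defined by a linear map $f:k^b\to U\otimes V$. Suppose that $f$ is not injective. Then $\Sigma P_2$ is a summand of $X$, so the cokernel of $f$, which is $\E(\Sigma P_2,X)$, vanishes. This contradicts $b\le\dim(U\otimes V)$. Hence $X\cong X_F$, where $F$ is the image of $f$.
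\end{proof}

\begin{Lemma}\label{lem:chain}
If two distinct non-zero paths from $1$ to $2$ have the same length, then $A$ is not $\tau$-tilting finite.
\end{Lemma}

\begin{proof}
By Remark \ref{rmk:known}(iii) we may factor out all longer paths. The two paths then span a plane in $U$ which is annihilated by $\rad\Lambda$. Each hyperplane $F=\operatorname{Ker}\varphi$ of $U$ contains a non-zero vector $z$ of this plane. As $\Lambda z=kz$, the tensor $z\otimes\varphi$ satisfies \eqref{eq:dual}. So no hyperplane is presilting, and Lemma \ref{lem:open} applies.
\end{proof}

For the rest of the section, assume that there is at most one non-zero path of each length from $1$ to $2$. Subpaths of non-zero paths are non-zero, so $U$ has a basis
\[
u_0=\xi,\quad u_1=x_1\xi,\quad\dots,\quad u_m=x_m\cdots x_1\xi,
\]
where the $x_p$ are loops at $1$. Put $w=x_1\cdots x_m$. For a word $v$ in these loops, let $\lambda_v\in\Lambda$ be the product of its letters in reverse order. The $\lambda_v$ span $\Lambda$, and
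\begin{equation}\label{eq:action}
u_q^*(\lambda_vu_p)=
\begin{cases}
1&\text{if $p\le q$ and $w[p,q]=v$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
For $0\le c\le m+1$, let $F_c\subseteq U$ be spanned by the $u_p$ with $p<c$, and put $X_c=X_{F_c}$. This complex has $g$-vector $(1,-c)$.

\begin{Lemma}\label{lem:count}
\begin{itemize}
\item[(i)] If $w$ has an overlap, then $\E(X_c,X_c)\ne0$ for some $c$.
\item[(ii)] If $w$ has no overlap, then $\E(X_c,X_d)=0$ whenever $c\le d$.
\item[(iii)] If $w$ has no overlap, then $\dim\E(X_{c+1},X_c)=s_c(w)$ for $0\le c\le m$. The dual space has the basis
\[
u_c\otimes u_{c+\ell}^*-u_{c-\ell}\otimes u_c^*,
\]
indexed by the $\ell\ge1$ with $w[c-\ell,c]=w[c,c+\ell]$.
\end{itemize}
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:E} and \eqref{eq:action}, the dual of $\E(X_c,X_d)$ consists of the tensors
\[
\sum_{p<c,\ q\ge d}R_{pq}\,u_p\otimes u_q^*
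\]
such that, for each word $v$, the coefficients $R_{pq}$ at the occurrences of $v$ add up to zero. If $d\ge c-1$, then each pair in the sum satisfies $p\le q$, and is thus an occurrence of exactly one word.

(i) Given an overlap $[p,q]$, $[p',q']$, take $c=p'+1$ and the tensor $u_p\otimes u_q^*-u_{p'}\otimes u_{q'}^*$.

(ii) Two distinct occurrences of one word in the sum could be ordered so that $p<p'<c\le d\le q$, and would form an overlap. So all coefficients vanish.

(iii) Here the sum runs over $p\le c\le q$. If $[p,q]$ and $[p',q']$ are occurrences of one word in this range with $p<p'$, then $p'\ge q$ as there is no overlap. Hence $q=p'=c$. So each word has at most two occurrences in the range, and it has two exactly when its square occurs with centre $c$.
\end{proof}

\begin{Proposition}\label{pro:overlap}
If $w$ has an overlap, then $A$ is not $\tau$-tilting finite.
\end{Proposition}

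\begin{proof}
Take $c$ as in Lemma \ref{lem:count}(i). Let $\Omega\subseteq\Gr(c,U)$ be the set of vector space complements to the $\Lambda$-submodule spanned by $u_c,\dots,u_m$. It is a dense open affine space, is stable under $\Lambda^\times$, and contains $F_c$.

Suppose that $A$ is $\tau$-tilting finite. By Lemma \ref{lem:open} there is a presilting subspace in $\Omega$, and its $\Lambda^\times$-orbit is open. Scalars act trivially, so this is an orbit of the unipotent group $1+\rad\Lambda$. It is closed in $\Omega$ by Remark \ref{rmk:known}(iv), hence equal to $\Omega$. Thus $F_c$ is presilting, a contradiction.
\end{proof}

\begin{Proposition}\label{pro:squares}
If $s_c(w)\ge2$ for some $c$, then $A$ is not $\tau$-tilting finite.
\end{Proposition}

\begin{proof}
By Proposition \ref{pro:overlap} we may assume that $w$ has no overlap. Let $\ell_1<\dots<\ell_r$ be the half-lengths of all the squares with centre $c$, so $r\ge2$. Let $V$ have basis $e,e'$. For $t\in k^r$, put
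\[
y_t=u_c\otimes e+\sum_i t_i\,u_{c+\ell_i}\otimes e',
\qquad
H_t=(F_c\otimes V)\oplus ky_t.
\]
By Lemma \ref{lem:open} it is enough to prove the following.
\begin{itemize}
\item[(a)] The map $G_V\times k^r\to\Gr(2c+1,U\otimes V)$, $(g,t)\mapsto gH_t$, is dominant.
\item[(b)] No $H_t$ is presilting.
\end{itemize}

(a) We have $H_0=(F_{c+1}\otimes e)\oplus(F_c\otimes e')$. By Lemma \ref{lem:count}(ii) and (iii), the annihilator of the image of \eqref{eq:tangent} at $H_0$ has the basis
\[
R_i=(u_c\otimes e)\otimes(u_{c+\ell_i}\otimes e')^*
-(u_{c-\ell_i}\otimes e)\otimes(u_c\otimes e')^*,
\qquad 1\le i\le r.
\]
The tangent vector $\partial/\partial t_j$ at $H_0$ sends $u_c\otimes e$ to the class of $u_{c+\ell_j}\otimes e'$ and vanishes on $F_c\otimes V$. Its pairing with $R_i$ is $\delta_{ij}$. So the map in (a) has surjective differential at $(1,0)$, and is dominant.

(b) Since $r\ge2$, there is a non-zero $a\in k^r$ with $\sum_ja_jt_j=0$. The functionals
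\[
\psi=\sum_j a_j(u_{c+\ell_j}\otimes e')^*,
\qquad
\omega=(u_c\otimes e')^*
\]
are linearly independent and lie in $H_t^\perp$. The vector
\[
z=\sum_j a_j\,u_{c-\ell_j}\otimes e
+\sum_{i<j}t_ia_j\,u_{c-\ell_j+\ell_i}\otimes e'
\]
lies in $F_c\otimes V\subseteq H_t$. Hence $R=y_t\otimes\psi-z\otimes\omega$ is a non-zero element of $H_t\otimes H_t^\perp$. We check that it satisfies \eqref{eq:dual}.

Take a word $v$ and $h\in\End_k(V)$. Let $\alpha$ and $\beta$ be the coefficients of $e'$ in $h(e)$ and $h(e')$, and write $\varepsilon(p,q)=u_q^*(\lambda_vu_p)$. Then
\begin{align*}
\psi\big((\lambda_v\otimes h)y_t\big)
&=\alpha\sum_ja_j\,\varepsilon(c,c+\ell_j)
+\beta\sum_{i\le j}t_ia_j\,\varepsilon(c+\ell_i,c+\ell_j),\\
\omega\big((\lambda_v\otimes h)z\big)
&=\alpha\sum_ja_j\,\varepsilon(c-\ell_j,c)
+\beta\sum_{i<j}t_ia_j\,\varepsilon(c-\ell_j+\ell_i,c).
\end{align*}
The terms with $i=j$ in the first line vanish unless $v$ is empty, in which case their sum is $\beta\sum_jt_ja_j=0$. The other terms agree in pairs by \eqref{eq:action}, since the $j$th square gives
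\[
w[c+d,c+\ell_j]=w[c-\ell_j+d,c]\qquad(0\le d\le\ell_j).
\]
So $R$ satisfies \eqref{eq:dual}, and $H_t$ is not presilting by Lemma \ref{lem:E}.
\end{proof}

\section{The classification}

Now let $A$ be any connected monomial algebra with vertices $1,2$ and no arrow $2\to1$. Put $\Lambda=e_1Ae_1$ and $\Gamma=e_2Ae_2$.

\begin{Lemma}\label{lem:hook}
If $A$ has a non-zero path $x\xi y$, where $x,y$ are loops and $\xi$ is an arrow $1\to2$, then $A$ is not $\tau$-tilting finite.
\end{Lemma}

\begin{proof}
By Remark \ref{rmk:known}(iii) we may factor out $x^2$, $y^2$, and all other arrows. Then $e_1Ae_2$ has the basis $\xi,x\xi,\xi y,x\xi y$. For the complex $X=(P_2\to P_1)$ defined by $f\in e_1Ae_2$ we have
\[
\E(X,X)=e_1Ae_2/(\Lambda f+f\Gamma).
\]
This is non-zero, since $\Lambda f+f\Gamma$ is spanned by $f,xf,fy$. Now apply Remark \ref{rmk:known}(ii).
\end{proof}

We also need a standard special case of Bongartz completion.

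\begin{Lemma}\label{lem:middle}
Let $X,Y$ be indecomposable two-term presilting objects with $\E(X,Y)=0$ and $\dim\E(Y,X)=1$. Let $X\to Z\to Y\to\Sigma X$ be a non-split triangle. Then $Z$ is two-term, and $X\oplus Z$ and $Z\oplus Y$ are presilting. If the $g$-vector of $Z$ is primitive, then $Z$ is indecomposable.
\end{Lemma}

\begin{proof}
Two-term complexes are closed under extensions. The triangle gives $\E(X,Z)=0=\E(Z,Y)$, and exact sequences
\begin{gather*}
\End(X)\to\E(Y,X)\to\E(Z,X)\to0,\\
\End(Y)\to\E(Y,X)\to\E(Y,Z)\to0.
\end{gather*}
In each, the identity is sent to a non-zero element, so the first map is surjective. Hence $\E(Z,X)=0=\E(Y,Z)$, and the triangle then gives $\E(Z,Z)=0$.

If $Z$ had two non-isomorphic indecomposable summands, then both $X$ and $Y$ would be summands of $Z$ by Remark \ref{rmk:known}(i). This contradicts $\E(Y,X)\ne0$. So $Z$ is a power of one indecomposable object, and the last claim follows.
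\end{proof}

\begin{Theorem}\label{thm:main}
The following are equivalent.
\begin{itemize}
\item[(i)] $A$ is $\tau$-tilting finite.
\item[(ii)] The non-zero paths from $1$ to $2$ are exactly
\[
x_p\cdots x_1\xi\quad(0\le p\le m),\qquad \xi y_1\cdots y_q\quad(1\le q\le n),
\]
where $\xi$ is an arrow $1\to2$ and the words of loops $w=x_1\cdots x_m$ and $w'=y_1\cdots y_n$ are admissible.
\end{itemize}
In this case, the $g$-vectors of the indecomposable two-term presilting objects are
\begin{gather*}
\pm(1,0),\qquad\pm(0,1),\qquad(1,-1),\\
(1,-c)\ \text{ for }2\le c\le m+1,\qquad(2,-2c-1)\ \text{ for }s_c(w)=1,\\
(c,-1)\ \text{ for }2\le c\le n+1,\qquad(2c+1,-2)\ \text{ for }s_c(w')=1.
\end{gather*}
The basic two-term silting objects correspond to the pairs of consecutive rays, and there are $5+m+n+s(w)+s(w')$ of them.
\end{Theorem}

\begin{proof}
(i)$\Rightarrow$(ii): Let $\overline A$ be the quotient of $A$ by the loops at $2$. It is $\tau$-tilting finite. Lemma \ref{lem:chain} and Propositions \ref{pro:overlap} and \ref{pro:squares} show that there is a single arrow $\xi:1\to2$, and that the non-zero paths ending with $\xi$ are the $x_p\cdots x_1\xi$ for an admissible word $w$. The same argument for $A^{\rm op}$ describes the non-zero paths beginning with $\xi$. By Lemma \ref{lem:hook}, each non-zero path from $1$ to $2$ begins or ends with $\xi$.

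(ii)$\Rightarrow$(i) and the remaining claims: We construct a finite component of the mutation graph in three steps.

(a) Put $U=\Lambda\xi$. Condition (ii) gives
\[
e_1Ae_2=U\oplus\xi\rad\Gamma,
\qquad
(\rad\Lambda)\,\xi\,(\rad\Gamma)=0.
\]
Define $u_p$ and $F_c$ as in Section \ref{sec:sink}. For $1\le c\le m+1$, let $X_c$ now denote the complex $P_2^{c}\to P_1$ over $A$ with components $u_0,\dots,u_{c-1}$.

The chain maps $X_c\to\Sigma X_d$ form the space $\Hom_k(F_c,e_1Ae_2)$. The homotopies in degree $-1$ contribute the maps with values in
\[
F_d\,\Gamma=F_d\oplus\xi\rad\Gamma,
\]
where we use $\xi\in F_d$. Those in degree $0$ contribute the left multiplications by $\Lambda$. So $\E(X_c,X_d)$ is the cokernel of $\Lambda\to\Hom_k(F_c,U/F_d)$, just as over $\overline A$. Therefore Lemma \ref{lem:count}(ii) and (iii) hold over $A$ for the complexes $X_1,\dots,X_{m+1}$.

Each $X_c$ is indecomposable. Its differential is radical, so otherwise it would split off $\Sigma P_2$ as a complex. This would give a relation $\sum_{p<c}u_p\gamma_p=0$ with $\gamma_p\in\Gamma$ not all in $\rad\Gamma$. Projecting onto $U$ contradicts the linear independence of the $u_p$.

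(b) Let $1\le c\le m$. If $s_c(w)=0$, then $X_c\oplus X_{c+1}$ is presilting. If $s_c(w)=1$, then Lemma \ref{lem:middle} gives an indecomposable object $Z_c$ with $g$-vector $(2,-2c-1)$ such that $X_c\oplus Z_c$ and $Z_c\oplus X_{c+1}$ are presilting. Moreover, $X_{m+1}\oplus\Sigma P_2$ is presilting because
\[
\E(\Sigma P_2,X_{m+1})=e_1Ae_2/U\Gamma=0.
\]
Insert the $Z_c$ into the sequence $X_1,\dots,X_{m+1},\Sigma P_2$. By Remark \ref{rmk:known}(i), the sum of any two neighbours in the resulting sequence is silting.

(c) The duality $\Sigma\Hom(-,A)$ takes two-term presilting objects over $A^{\rm op}$ to two-term presilting objects over $A$. Apply (a) and (b) to $A^{\rm op}$, with the vertices interchanged and $w'$ in place of $w$, and then apply this duality. We get a second sequence with the same property. It runs from $X_1$ to $P_1$, and its intermediate terms have the $g$-vectors in the last line of the list.

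The objects $P_1\oplus P_2$ and $\Sigma P_1\oplus\Sigma P_2$ are silting, and so is $P_2\oplus\Sigma P_1$ since $e_2Ae_1=0$. These close up the two sequences to a cycle of pairwise non-isomorphic indecomposable objects, in which any two neighbours have a silting sum. Each member of the cycle lies in two of these sums. By Remark \ref{rmk:known}(i), the sums form a finite component of the mutation graph, hence the whole graph. The list and the count follow.
\end{proof}

\begin{Remark}
Suppose that $w'$ is empty. If $w$ is empty, $x$, or $xx$, then we recover the fans with $5$, $6$, or $8$ chambers, of types $A_2$, $B_2$, or $G_2$. The word $xxx$ has an overlap. The word $xyxxyx$ has no overlap, but the squares $xx$ and $(xyx)^2$ have the same centre. So the second condition in the definition of admissibility does not follow from the first.
\end{Remark}

The theorem imposes restrictions for any number of vertices.

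\begin{Corollary}
Let $B$ be a $\tau$-tilting finite monomial algebra, and let $\xi:i\to j$ be a non-zero arrow with $i\ne j$. Then the non-zero paths from $i$ to $j$ composed of $\xi$ and loops are as in Theorem \ref{thm:main}(ii).
\end{Corollary}

\begin{proof}
Factor out all other vertices and all arrows $j\to i$, and use Remark \ref{rmk:known}(iii).
\end{proof}

\section{Two loops and three loops}

We need two classical results on words. Let $\mu$ be the Thue--Morse substitution $0\mapsto01$, $1\mapsto10$.

\begin{Remark}\label{rmk:words}
\begin{itemize}
\item[(i)] Over three letters there are square-free words of every length, see \cite{T}.
\item[(ii)] Each overlap-free word over $\{0,1\}$ has the form $a\,\mu(v)\,b$, where $v$ is overlap-free and $a,b$ have length at most two. See \cite{RS} and \cite[sec.\ 1.7]{AS}.
\end{itemize}
\end{Remark}

\begin{Lemma}\label{lem:binary}
An admissible word over two letters has length at most $67$.
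\end{Lemma}

\begin{proof}
Let $w$ be overlap-free of length at least $68$. Three applications of Remark \ref{rmk:words}(ii) give overlap-free words of lengths at least $32$, $14$, and $5$. If $v$ is the last of them, then $\mu^3(v)$ is a factor of $w$.

An alternating word of length five has an overlap. So, after interchanging the letters if necessary, $v$ contains $00$. Then $w$ contains
\[
\mu^3(00)=011\,\underline{010010}\,1101001.
\]
The underlined factor is the square of $010$, and has the square $00$ at its centre. Hence $w$ is not admissible.
\end{proof}

We have made no attempt to optimise the number $67$.

\begin{Theorem}\label{thm:loops}
Let $Q$ be a connected quiver with vertices $1,2$ and no arrow $2\to1$. The following are equivalent.
\begin{itemize}
\item[(i)] The number of basic two-term silting objects is bounded over all $\tau$-tilting finite monomial quotients of $kQ$.
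\item[(ii)] Each vertex of $Q$ carries at most two loops.
\end{itemize}
\end{Theorem}

\begin{proof}
(ii)$\Rightarrow$(i): A disconnected quotient is a product of two local algebras and has four basic two-term silting objects. For a connected quotient, the words in Theorem \ref{thm:main} have length at most $67$ by Lemma \ref{lem:binary}. Admissibility gives $s(w)\le m$ and $s(w')\le n$, so the count in Theorem \ref{thm:main} is bounded.

(i)$\Rightarrow$(ii): Suppose that some vertex carries at least three loops. Passing to the opposite quiver if necessary, we may assume that it is $1$. Fix an arrow $\xi:1\to2$. For each $m$, choose a square-free word $x_1\cdots x_m$ in the loops at $1$. It is admissible, since a word with an overlap contains a square. Let $A_m$ be the quotient of $kQ$ by all paths of positive length which are not subpaths of $x_m\cdots x_1\xi$. By Theorem \ref{thm:main}, it is $\tau$-tilting finite and has $m+5$ basic two-term silting objects.
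\end{proof}

\end{document}
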